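# Local limit theorem for the degrees and triangle-degrees of all vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local limit theorem for the $2n$-dimensional vector that records, for every vertex of a dense random graph, its degree and the number of triangles containing it. Equivalently, we find the asymptotic number of graphs with prescribed degrees and triangle-degrees. This carries the McKay–Wormald enumeration of dense graphs by degree sequence over to a nonlinear statistic. As applications, we show that two divisibility conditions are the only obstructions to realizing such a pair of sequences in the range of typical fluctuations, we count regular graphs with the same number of triangles at each vertex, and we describe exactly how the $n$ vertex statistics of $G(n,m)$ depend on one another.

## 1. Introduction

There are two bodies of work on the probability that statistics of a random graph take exactly specified values. The first concerns subgraph counts. Gilmer and Kopparty [GK] proved a local limit theorem for triangles in $G(n,p)$ with $p$ fixed. It was extended to cliques by Berkowitz [Ber], to connected graphs by Sah and Sawhney [SS], and to finitely many connected graphs jointly by Sah, Sawhney and Zhu [SSZ]. For sparse analogues, see [AM, CHZ]. These results treat a *bounded* number of *nonlinear* statistics.

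The second treats *many* statistics that are *linear* in the edge indicators. Its model result is the following. Write $N=\binom n2$.

**Theorem 1.1** (McKay and Wormald [MW]). *Let $d_1,\dots,d_n$ be integers with even sum and mean $p(n-1)$, where $p=1-q$ is bounded away from $0$ and $1$. Suppose that $\delta_v=d_v-p(n-1)$ is $O(n^{1/2+\varepsilon})$ for a small constant $\varepsilon$. Then the number of graphs with these degrees is*
$$(\sqrt2+o(1))\exp\Big(\frac14-\frac{(\sum_v\delta_v^2)^2}{4p^2q^2(n-1)^4}\Big)(p^pq^q)^N\prod_v\binom{n-1}{d_v}.$$

This has been extended to irregular degrees [BH], to all densities [LW], and to arbitrary precision [IM2]. The theorem of Kuperberg, Lovett and Peled [KLP] covers many other linear systems.

We prove a theorem with both features. The *triangle-degree* of a vertex is the number of triangles containing it. Degrees and triangle-degrees together encode the local clustering coefficients, and sparse network models built to control both are standard [New]. To our knowledge, no asymptotic formula was known for the number of dense graphs in which both are prescribed at every vertex.

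For $d,t\in\mathbb Z^n$, let $\mathcal N(d,t)$ be the number of graphs on $[n]$ with degrees $d$ and triangle-degrees $t$. It vanishes unless $(d,t)$ is *admissible*, meaning that $2\mid\sum d_v$ and $3\mid\sum t_v$. Put
$$p=\frac{\sum_v d_v}{n(n-1)},\quad q=1-p,\quad s=pq,\quad \delta_v=d_v-p(n-1),\quad u_v=t_v-p\binom{d_v}2+sd_v .$$
In a random graph, $\delta_v$ has order $\sqrt n$ and $u_v$ has order $n$. Call $(d,t)$ *$(\lambda,K)$-moderate* if
$$\lambda<p<1-\lambda\qquad\text{and}\qquad \sum_v\exp\Big(\frac{|\delta_v|}{\sqrt n}+\frac{|u_v|}n\Big)\le Kn .$$

For $G\sim G(n,p)$, let $\xi_{ab}=\mathbf 1_{ab\in G}-p$ and $\xi_{aa}=0$, and define
$$D_v=\sum_a\xi_{va},\qquad U_v=\sum_{a<b}\xi_{va}\xi_{vb}\xi_{ab}+p\sum_a\delta_a\xi_{va}.$$
Set $Y=(D,U)$ and $\bar Y=(\delta,u)$. We will see that $G$ has degrees $d$ and triangle-degrees $t$ exactly when $Y=\bar Y$. Let $\Sigma$ be the covariance matrix of $Y$. Writing $\kappa_j$ for the $j$th cumulant, let
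$$f(\zeta)=\sum_{j=3}^6\frac{\kappa_j(\zeta\cdot Y)}{j!},\qquad g=f(\Sigma^{-1}\bar Y+iZ),\qquad Z\sim N(0,\Sigma^{-1}).$$

**Theorem 1.2.** *Fix $\lambda,K>0$. Uniformly over admissible $(\lambda,K)$-moderate pairs,*
$$(p^pq^q)^N\mathcal N(d,t)=\mathbb P[Y=\bar Y]=\frac{6+o(1)}{(2\pi)^n\sqrt{\det\Sigma}}\exp\Big(-\tfrac12\bar Y^{\mathsf T}\Sigma^{-1}\bar Y+\mathbb Eg+\tfrac12\mathbb E(g-\mathbb Eg)^2\Big).$$
*The numbers $\mathbb Eg$ and $\mathbb E(g-\mathbb Eg)^2$ are real, and are $O(\sqrt n)$ and $O(1)$ respectively.*

As in [BH, IM1], the correction is expressed through Gaussian moments of a polynomial, which is written out in (7.1). The theorem is specific to triangles and to dense graphs, and its window is somewhat narrower than that of Theorem 1.1. It immediately gives an existence criterion.

**Corollary 1.3.** *For $n\ge n_0(\lambda,K)$, a $(\lambda,K)$-moderate pair is realized by a graph if and only if it is admissible. In that case $\mathcal N(d,t)=(p^pq^q)^{-N}n^{-3n/2}e^{O(n)}$.*

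For example, Chartrand, Erdős and Oellermann [CEO] asked for a regular graph with distinct triangle-degrees. Examples were found by computer [S+], and Zhang [Zh] gave one of each degree at least $9$. Corollary 1.3 gives them for every large order $n$ and every degree $d\in(\lambda n,(1-\lambda)n)$ with $nd$ even. Indeed, one may prescribe $n-1$ consecutive triangle-degrees near $p\binom d2$ and use the last to achieve admissibility.

At the other extreme are regular graphs with constant triangle-degree, whose existence is studied in [SX, HKLY]. We can count these explicitly. Put $\rho=(q-p)/\sqrt s$.

**Theorem 1.4.** *Let $d=p(n-1)$ and $t=p\binom d2-sd+ys^{3/2}n/\sqrt2$ be integers, where $p\in(\lambda,1-\lambda)$, $y=O(1)$, $2\mid nd$ and $3\mid nt$. The number of $d$-regular graphs on $[n]$ in which every vertex lies in exactly $t$ triangles is*
$$\frac{\sqrt6+o(1)}{(p^pq^q)^N(2\pi^2s^4n^3)^{n/2}}\exp\Big(-\frac{ny^2}6+4-2y^2+\frac{y^4}6+\frac{\rho y}{\sqrt2}+\frac{\rho^2(29-6y^2)}{12}+\frac{\sqrt2\rho^3(y^3-9y)}{18}\Big).$$

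The formula also simplifies for typical sequences. Let
$$\gamma=\frac{2p}{1+p},\qquad \sigma=sn\sqrt{\frac{p(1+p)}2},\qquad x_v=\frac{\delta_v}{\sqrt{sn}},\qquad y_v=\frac{t_v-p\binom{d_v}2+p^2\delta_v}{\sigma}.$$
Let $A_{ij}=n^{-1/2}\sum_v(x_v^iy_v^j-\mathbb EZ_1^iZ_2^j)$, where $Z_1,Z_2,\dots$ denote independent standard normals. With $\rho'=(1-2p^2)/((1+p)\sqrt s)$, define
$$\nu(x,y)=\frac1{2\pi\sigma\sqrt{sn}}\exp\Big(-\frac{x^2+y^2}2+\frac{\frac\rho6(x^3-3x)+\rho'x(y^2-1)}{\sqrt n}-\frac{\rho^2/12+\rho'^2}n\Big),$$
$$Q=\frac\gamma2A_{20}A_{02}-\frac{\gamma^2}4A_{20}^2+\frac12A_{01}^2-\frac{(A_{01}-\sqrt\gamma A_{20})^2}{6(1-\gamma)}+\frac{\gamma A_{11}^2}{2(1+\gamma)} .$$

**Theorem 1.5.** *Let $p=m/N\in(\lambda,1-\lambda)$. For all $(d,t)$ outside a set of $G(n,m)$-probability $o(1)$, the probability that $G(n,m)$ has degrees $d$ and triangle-degrees $t$ is*
$$(1+o(1))\,n\sqrt{\frac{6\pi s}{1-\gamma^2}}\;e^{Q}\prod_{v=1}^n\nu(x_v,y_v).$$

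Thus the $n$ points $(x_v,y_v)$ behave like independent samples, conditioned on the edge count and on admissibility, and reweighted by a function of their sample mean and covariance matrix.

### Proof overview

*Fourier inversion in high dimension.* As in [MW, SSZ], we invert the characteristic function. In dimension $2n$, the frequencies that matter are those at which it has size $e^{-\Theta(n)}$, and we need it there to relative error $o(1)$. The additive estimates that suffice in bounded dimension are far too weak. For linear statistics a product formula is available, but here there is none.

*Cumulants of very high order.* Our substitute is a bound on cumulants of order up to $n^{5/3}$, proved by counting connected families of triangles. It gives a multiplicative approximation whose additive error is too small to matter.

*High and mixed frequencies.* When many coordinates of the frequency are large, we amplify the decoupling method of Berkowitz [Ber]. When only a few are large, we cannot afford to lose even a constant factor in the exponent. We then condition on the edges at the offending vertices and compare the remaining integral directly with the main term.

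### Outline

Section 2 contains the cumulant estimates. Section 3 reduces Theorem 1.2 to three lemmas, which are proved in Sections 4, 5 and 6. Section 7 deduces Theorems 1.4 and 1.5.

### Notation and conventions

Implicit constants, and constants $c,C>0$, may depend on $\lambda$ and $K$, and $n$ is large. We fix a sufficiently small absolute constant $\varepsilon>0$. Constants in exponents such as $n^{O(\varepsilon)}$ are absolute. The notation $\tilde O$ hides a fixed power of $\log n$. A quantity is *negligible* if it is $\exp(-\omega(n\log n))$.

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, and $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{S_3}$ for the operator and Schatten $3$-norms. We let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $\|x\|_{\mathbb T}$ is the distance from $x$ to $2\pi\mathbb Z$. The bound $\mathbb E\|\xi\|_{\rm op}\lesssim\sqrt n$ and Talagrand's inequality for convex Lipschitz functions [Tal] give
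$$\mathbb P[\|\xi\|_{\rm op}>C\sqrt n+x]\le Ce^{-cx^2},\qquad \mathbb P[\|\xi\|_{S_3}>Cn^{5/6}+x]\le Ce^{-cx^2}.\tag{1.1}$$

## 2. Cumulants of the Triangle Polynomial

In this section $V\subseteq[n]$ has size at least $n/2$, and edges and triangles are those of the complete graph on $V$. For $\theta\in\mathbb C^V$, put
$$w_T(\theta)=\sum_{v\in T}\theta_v,\qquad S_\theta=\sum_Tw_T(\theta)\prod_{e\subset T}\xi_e=\tfrac12\operatorname{tr}(\operatorname{diag}(\theta)\xi_V^3).$$
Note that $\|w(\theta)\|\asymp n\|\theta\|$.

For a complex vector $\mu$ indexed by edges, let $\mathbb E_\mu$ be the product functional under which $\xi_e$ takes the values $q$ and $-p$ with weights $p+\mu_e$ and $q-\mu_e$. Thus $\mathbb E_\mu\xi_e=\mu_e$. Define $k_j=k_j(\mu,\theta)$ by the formal identity $\log\mathbb E_\mu e^{xS_\theta}=\sum_jk_jx^j$. Set $M=\lfloor n^{5/3}\rfloor$.

### 2.1. High orders

Call $\mu$ *tame* if $\|\mu\|_\infty\le10$ and there is a set $H$ of at most $n^{0.9}$ vertices with the following properties.

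1. Every edge $e\subseteq H$ has $\mu_e\in\{q,-p\}$, so that $\xi_e$ is deterministic.
2. The graph $\Gamma$ of edges disjoint from $H$ with $|\mu_e|>n^{-0.1}$ has maximum degree at most $n^{0.9}$.

**Lemma 2.1.** *If $\mu$ is tame and $\|\theta\|_\infty\le n^{-0.999}$, then $|k_j|\le n^{2-j/1000}$ for $2\le j\le M$.*

*Proof.* Call an edge *live* if it is not contained in $H$. Triangles inside $H$ affect only $k_1$, so we discard them. A *polymer* is a multiset $\mathcal T$ of at most $M$ triangles that is connected through shared live edges. Its weight $\omega(\mathcal T)$ is the $\mathbb E_\mu$-value of the corresponding term in the multinomial expansion of $e^{xS_\theta}$. Let $|x|\le n^{0.001}$. We claim that for each live edge $e$,
$$\sum_{\mathcal T\text{ covering }e}8^{|\mathcal T|}|\omega(\mathcal T)|\le\tfrac12.\tag{2.1}$$

Suppose $|\mathcal T|=j$. Let $j_1$ count the edges that are disjoint from $H$, are not in $\Gamma$, and are covered exactly once. Then $|\omega(\mathcal T)|\le C^jn^{-0.998j-0.1j_1}$.

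Call a vertex outside $H$ a *hub* if it meets more than $n^{0.9}$ edges of $\mathcal T$, and *ordinary* otherwise. There are at most $6j/n^{0.9}\le n^{0.9}$ hubs, so there are at most $2^j$ choices for the set of hubs.

We list the members of $\mathcal T$ one at a time. An edge is *old* if it is $e$ or lies in a listed triangle, and *new* otherwise. Each live edge joins two queues when it becomes old. If the first queue is nonempty, we ask whether its front edge is the base of an unlisted member of $\mathcal T$ whose apex is not ordinary. If so we list one, and otherwise we remove the edge from that queue. If the first queue is empty, we do the same with the second queue and ordinary apexes. At most $7j$ questions are asked. The hubs, the answers and the apexes determine $\mathcal T$.

Call a listing step *cheap* if the apex is not ordinary, or is joined to the base by an edge of $\Gamma$, or is joined to an ordinary base vertex by an old edge. A cheap step has at most $6n^{0.9}$ possible apexes. Hence there are at most $C^jn^{j-0.1j_0}$ polymers with $j_0$ cheap steps.

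Give an edge the value $4$ if both its ends are ordinary, $1$ if one end is ordinary and the other is a hub, and $0$ otherwise. The *balance* of a step is the total value of the old edges of its triangle minus that of the new edges. It is always at most $12$.

Consider a step that is not cheap, with base $ab$ and ordinary apex $v$. The side $va$ is new if $a$ is ordinary. It is also new if $b$ is not ordinary, since otherwise the triangle would have been listed from the first queue. There are three cases.

- If $a$ and $b$ are both ordinary, the balance is $4-8$.
- If exactly one is ordinary, the balance is at most $1+1-4$.
- If neither is ordinary, both sides are new, and one of $a,b$ is a hub because $ab$ is live. The balance is at most $-1$.

On the other hand, an edge covered $k$ times contributes at least $k-2$ times its value to the total balance, and $e$ contributes a nonnegative amount. A singly covered edge of $\Gamma$ other than $e$ is a side in a cheap step. Therefore
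$$12j_0-(j-j_0)\ge-4(j_1+2j_0),$$
and so $j\le21(j_0+j_1)$. The polymers of size $j$ thus have total absolute weight at most $(Cn^{0.002-1/210})^j$, which proves (2.1).

We finish with the standard induction for polymer models (cf. [KP]). For a set $\Lambda$ of live edges, let $\mathcal Z_\Lambda$ be the sum of $\prod\omega(\mathcal T)$ over families of polymers whose sets of live edges are pairwise disjoint subsets of $\Lambda$. For $e\in\Lambda$,
$$\mathcal Z_\Lambda=\mathcal Z_{\Lambda\setminus e}+\sum_{\mathcal T\text{ covering }e}\omega(\mathcal T)\mathcal Z_{\Lambda\setminus E(\mathcal T)},$$
where the sum is over polymers with live edges in $\Lambda$. By (2.1) and induction, $|\mathcal Z_\Lambda/\mathcal Z_{\Lambda\setminus e}-1|\le\frac12$. So the full partition function has an analytic logarithm bounded by $n^2$ on $|x|\le n^{0.001}$. It agrees with $\mathbb E_\mu e^{xS_\theta}$ up to order $x^M$, and Cauchy's estimate completes the proof. ∎

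### 2.2. Bounded orders

Fix $j$. The joint cumulant of $j$ triangle monomials vanishes unless the triangles are connected through shared edges. It is a polynomial in $\mu$, and it is divisible by $\mu_e$ for each singly covered edge $e$. Hence $k_j$ is a bounded linear combination of *terms*
$$\sum_\phi\prod_{i=1}^j\theta_{\phi(a_i)}\prod_{l=1}^k\mu_{\phi(e_l)}.$$
Here $\phi$ runs over the embeddings in $V$ of a fixed *shape*, namely a connected multiset of $j$ triangles on $v$ vertices, and every singly covered edge occurs among the $e_l$. The *order* of the term is $\chi=v-j-k/2$. It has size $O(n^\chi)$ when $\theta=O(1/n)$ and $\mu=O(n^{-1/2})$.

**Lemma 2.2.** *Every shape has $v\le j+2$. If $v=j+2$, there are at least three singly covered edges, two of which are the only edges at some vertex. Terms of nonnegative order come only from*

1. *one triangle with multiplicity at most $3$;*
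2. *two triangles sharing an edge, each with multiplicity at most $2$;*
3. *the four faces of a tetrahedron.*

*Shapes of the last two kinds give order at most $0$. Apart from $\frac12s^3\sum_Tw_T^2$, every term has order at most $\frac12$.*

*Proof.* Order the triangles so that each shares an edge with an earlier one. A triangle that adds a vertex adds exactly one vertex and two edges. So $v\le j+2$, and there are at least $2v-3$ edges.

If there are exactly $2v-3$ edges, then the graph is built by repeatedly attaching a new vertex to an edge. It has $v-2$ triangles, and at least $v$ of its edges are *private*, meaning that they lie in only one of these triangles. This proves the assertion for $v=j+2$.

Now let $j_1$ be the number of singly covered edges, and suppose that $j+j_1/2\le v$. If there are at least two distinct triangles, then one with $i$ private edges has $i\le2$ and contributes at least $1+i/2$ to $j+j_1/2$. The number of edges is at most $(3j+j_1)/2\le3v/2$. For $v\ge5$ this forces exactly $2v-3$ edges, and then $j+j_1/2\ge v-2+v/2>v$, a contradiction. The cases $v=3,4$ are checked directly. ∎

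Put $j_*=3000$ and $\mathcal R(\mu,\theta)=\sum_{j\le j_*}k_j-\frac12s^3\sum_Tw_T^2$.

**Lemma 2.3.** *Let $\|\mu^0\|_\infty=\tilde O(n^{-1/2})$ and $\|\theta^0\|_\infty=\tilde O(1/n)$. Suppose that $\|\mu'\|_\infty\lesssim1$, $\|\theta'\|_\infty\lesssim n^{-1+\varepsilon}$, and $\varrho^2:=\|\mu'\|^2+n^2\|\theta'\|^2\lesssim n^{1.1}$. Then*
$$|\mathcal R(\mu^0+\mu',\theta^0+\theta')-\mathcal R(\mu^0,\theta^0)|\le\tilde O(\varrho)+o(\varrho^2).$$

*Proof.* Expand each term into products of primed and unprimed factors. Averaged over $\phi$, both $|\sqrt n\mu'_{\phi(e)}|^2$ and $|n\theta'_{\phi(a)}|^2$ are $O(\varrho^2/n)$. Since $\chi\le\frac12$, products with one primed factor contribute $\tilde O(\varrho)$. Products with several primed factors, at most one of them from $\mu'$, contribute at most $n^{-1/2+O(\varepsilon)}\varrho^2$.

Suppose there are at least two factors from $\mu'$, on edges $e$ and $e'$. Bound their product by $|\mu'_{\phi(e)}|^2+|\mu'_{\phi(e')}|^2$. The contribution is then at most $n^{v-2-j+O(\varepsilon)}\varrho^2$, which suffices unless $v=j+2$. Assume that $v=j+2$.

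If $\varrho\le n^{0.4}$, then every row of $\mu^0$ and of $\mu'$ has $\ell^1$-norm $O(n^{0.9})$. By Lemma 2.2 there is a factor on an edge other than $e$ and $e'$. Summing over a free endpoint of that edge saves a factor $n^{-0.1}$.

If $\varrho>n^{0.4}$, let $W$ be the matrix with entries $|\mu^0_{ab}|+|\mu'_{ab}|$, and keep only the three factors supplied by Lemma 2.2. Sum first over the vertex of degree two, and then apply Cauchy–Schwarz. The contribution is at most
$$n^{v-3-j+O(\varepsilon)}\|W^2\|\,\|W\|\le n^{0.65+O(\varepsilon)}=o(\varrho^2).\qquad∎$$

### 2.3. The truncated transform

Let $\mathcal G_V$ be the event $\|\xi_V\|_{S_3}\le n^{6/7}$. By (1.1), it fails with probability $\exp(-\Omega(n^{12/7}))$. Put $\psi(z)=\log\mathbb Ee^{z\xi_e}$ for small $z$, and define
$$\Phi_V(z,\theta)=\mathbb E[\mathbf 1_{\mathcal G_V}e^{z\cdot\xi+S_\theta}],\qquad \mathcal K_V(z,\theta)=\sum_e\psi(z_e)+\sum_{j\le j_*}k_j(\psi'(z),\theta).$$
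Let $e_M$ be the Taylor polynomial of $\exp$ of degree $M$.

**Lemma 2.4.** *Let $\|\theta\|_\infty\lesssim n^{-1+\varepsilon}$.*

1. *If $\|\operatorname{Re}z\|^2=\tilde O(n)$, then $\Phi_V(z,\theta)=\mathbb E[e^{z\cdot\xi}e_M(S_\theta)]+O(e^{-M/2})$.*
2. *If $\mu$ is tame and $\|\mu\|^2\lesssim n^{1.1}$, then $\mathbb E_\mu e_M(S_\theta)=\exp\big(\sum_{j\le j_*}k_j+O(1/n)\big)+O(e^{-M/2})$.*

*Proof.* For (1), we have $|e^{z\cdot\xi}|\le\exp(\tilde O(n^{3/2}))$. On $\mathcal G_V$ we have $|S_\theta|\lesssim n^{11/7+\varepsilon}=o(M)$, so $|e^{S_\theta}-e_M(S_\theta)|\le e^{-M}$. Off $\mathcal G_V$ we use $|e_M(S_\theta)|\lesssim n^{3M}$ and $M\log n=o(n^{12/7})$.

For (2), let $P(x)=\sum_{j\le M}k_jx^j$ and $|x|\le e$. By Lemma 2.1, the terms with $j>j_*$ sum to $O(1/n)$. By Lemma 2.3 with base point $0$, the others sum to $O(n^{1.1})$. The Taylor polynomial of $e^{P(x)}$ of degree $M$ is $\mathbb E_\mu e_M(xS_\theta)$. Cauchy's estimate bounds the remainder at $x=1$. ∎

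In particular, if also $\|z\|_\infty\lesssim n^{-1/2+\varepsilon}$ and $\|\operatorname{Re}z\|^2=\tilde O(n)$, then
$$\Phi_V=\exp(\mathcal K_V+O(1/n))+\text{negligible},\qquad|\mathcal K_V|\lesssim n^{1+2\varepsilon}.\tag{2.2}$$

We also need an upper bound that allows arbitrary imaginary parts in $z$. For vectors indexed by edges and triangles, define the bilinear form
$$\langle(z,w),(z',w')\rangle=s\sum_ez_ez'_e+s^3\sum_Tw_Tw'_T .$$

**Lemma 2.5.** *Let $\|z^0\|_\infty=\tilde O(n^{-1/2})$ and $\|\theta^0\|_\infty=\tilde O(1/n)$. Let $r,\beta,\theta'$ be real, with $\|r\|_\infty=o(1)$, $\|r\|^2\le n$, $\|\beta\|_\infty\le\pi$ and $\|\theta'\|_\infty\lesssim n^{-1+\varepsilon}$. Up to a negligible additive error, $|\Phi_V(z^0+r+i\beta,\theta^0+i\theta')|$ is at most*
$$\exp\Big(\operatorname{Re}\mathcal K_V(z^0,\theta^0)+\operatorname{Re}\big\langle(z^0,w(\theta^0)),(r+i\beta,iw(\theta'))\big\rangle+C\|r\|^2-c\|\beta\|^2-cn^2\|\theta'\|^2+\tilde O(1)\Big).$$

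*Proof.* Write $z'=r+i\beta$, $z=z^0+z'$, $\theta=\theta^0+i\theta'$ and $\varphi_e=\mathbb Ee^{z_e\xi_e}$.

*Case 1: $\|\beta\|^2>n^{1.1}$.* We show that $F(x)=\Phi_V(z,x\theta)$ is negligible at $x=1$. For $|x|\le2$, Cauchy–Schwarz and (2.2) give
$$|F(x)|^2\le\mathbb E[e^{2\operatorname{Re}z\cdot\xi}]\,\Phi_V(0,2\operatorname{Re}x\theta)\le\exp(O(n^{1+2\varepsilon})).$$
For $|x|\le n^{-3}$, remove the cutoff at a cost of $O(e^{-M})$, and expand $e^{xS_\theta}$ into monomials. Since $|\mathbb E\xi_e^ke^{z_e\xi_e}|\le2$ for all $k$, the resulting sum is at most
$$\exp\Big(64\sum_T|xw_T|\Big)\prod_e\max(|\varphi_e|,\tfrac12)\le\exp(\tilde O(n)-c\|\beta\|^2).$$
Hadamard's three circles theorem gives $|F(1)|\le\exp(-\Omega(n^{1.1}/\log n))$.

*Case 2: $\|\beta\|^2\le n^{1.1}$.* Let $H$ be the set of vertices $v$ with $\sum_{e\ni v}|z'_e|^2>n^{2/3}$. Then $|H|^2=o(\|z'\|^2)$. Fix a small constant $c_0$. For each edge, we write the functional $\mathbb E[\,\cdot\;e^{z_e\xi_e}]$ as a combination of functionals $\mathbb E_{\mu_e}$.

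- If $e\subseteq H$, use the two point masses. Their coefficients have total modulus $1+o(1)$.
- If $e\not\subseteq H$ and $|\beta_e|\le c_0$, use the coefficient $\varphi_e$ and the mean $\psi'(z_e)$.
- Otherwise $|\varphi_e|\le1-c$. Let $\varphi'_e=\mathbb E\xi_ee^{z_e\xi_e}$. If $|\varphi_e|\ge\frac14$, use the coefficient $\varphi_e$ and the mean $\varphi'_e/\varphi_e$. If not, use the coefficients $\frac14$ and $\varphi_e-\frac14$ with means $4\varphi'_e$ and $0$.

Multiply over all edges. By Taylor expansion of $\psi$ in the second case, and trivially in the others, the coefficients have total modulus at most
$$\exp\Big(\operatorname{Re}\sum_e\big(\psi(z^0_e)+sz^0_ez'_e\big)+C\|r\|^2-c\|\beta\|^2+\tilde O(\|z'\|)+O(|H|^2)\Big).$$
Every vector $\mu$ that occurs satisfies $|\mu_e-\psi'(z^0_e)|\lesssim|z'_e|$ for $e\not\subseteq H$. Hence $\|\mu-\psi'(z^0)\|\lesssim\|z'\|$. Also $\mu$ is tame, since $\Gamma$ has maximum degree $O(n^{2/3+0.2})$.

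Apply Lemma 2.4, compare $\mathcal R(\mu,\theta)$ with $\mathcal R(\psi'(z^0),\theta^0)$ by Lemma 2.3, and expand $\frac12s^3\sum_T w_T(\theta)^2$. The inequality $\tilde O(\varrho)\le o(\varrho^2)+\tilde O(1)$ completes the proof. ∎

## 3. Setting up the Main Proof

### 3.1. Linearization

Following Janson's decomposition into graph factors [Jan], write $\mathbf 1_{ab\in G}=\xi_{ab}+p$. Then
$$t_v(G)-p\binom{d_v(G)}2=\sum_{a<b}\xi_{va}\xi_{vb}\xi_{ab}+p\sum_a\xi_{va}(D_a-\xi_{va})+p^2\Big(\tfrac12\sum_aD_a-D_v\Big).$$
We have $\xi_e^2=s+(q-p)\xi_e$ and $\sum_a\delta_a=0$. So on the event $D=\delta$, the right side equals $U_v-sd_v$. On that event $U-u=t(G)-t$, and the first equality in Theorem 1.2 follows. The purpose of $U$ is that the quadratic term $\sum_a\xi_{va}D_a$ has become linear.

For $\zeta=(\alpha,\theta)\in\mathbb C^n\times\mathbb C^n$, we have $\zeta\cdot Y=z(\zeta)\cdot\xi+S_\theta$, where
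$$z(\zeta)_{ab}=\alpha_a+\alpha_b+p(\theta_a\delta_b+\theta_b\delta_a).$$
Put $A\zeta=(z(\zeta),w(\theta))$ and $\mathcal K(\zeta)=\mathcal K_{[n]}(z(\zeta),\theta)$. The *normalized coordinates* of $\zeta$ are $(\sqrt n\alpha_v,n\theta_v)$. We write $|\zeta_v|$ and $|\zeta|$ for Euclidean norms in these coordinates. Since $\|\delta\|\lesssim n$, real $\zeta$ satisfy
$$\zeta^{\mathsf T}\Sigma\zeta=\langle A\zeta,A\zeta\rangle\asymp|\zeta|^2 .$$

Let $h_v=1+|\delta_v|/\sqrt n+|u_v|/n$. Then $h_v\lesssim\log n$, and each empirical moment of $h$ is bounded. In normalized coordinates, $\Sigma$ has diagonal entries of order $1$, and its off-diagonal entries at vertices $a,b$ are $O(h_ah_b/n)$. Let $\eta=(\eta^\alpha,\eta^\theta)=\Sigma^{-1}\bar Y$. First $|\eta|^2\lesssim n$, and then each row of $\Sigma\eta=\bar Y$ gives $|\eta_v|\lesssim h_v$.

### 3.2. Fourier inversion

When $D=\delta$, the vector $U-u$ is integral and its sum is divisible by $3$. The dual of this lattice is $2\pi\mathbb Z^n+\frac{2\pi}3\mathbb Z\mathbf 1$. Put $\tau=n^{-1+\varepsilon}$ and
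$$B(\theta)=\{v:|\theta_v|>\tau\},\qquad\mathfrak S=\{\theta\in[-\pi,\pi)^n:|B(\theta)|\le n^{1-\varepsilon}\}.$$
The dual lattice has a fundamental domain $\mathfrak F$ with $\mathfrak S\subseteq\mathfrak F\subseteq[-\pi,\pi)^n$.

Let $\mathcal G=\mathcal G_{[n]}$ and $\Psi(\zeta)=\mathbb E[\mathbf 1_{\mathcal G}e^{(\eta+i\zeta)\cdot Y}]$. Integrating first over $\alpha$ and then over $\theta$ gives
$$\mathbb P[\{Y=\bar Y\}\cap\mathcal G]=\frac3{(2\pi)^{2n}}\int_{\mathbb T^n\times\mathfrak F}e^{-(\eta+i\zeta)\cdot\bar Y}\Psi(\zeta)\,d\zeta.\tag{3.1}$$
Since $\sum d_v$ is even, the integrand is invariant under translation by $\zeta_\pi=(\pi\mathbf 1,0)$. Define
$$\mathfrak M=\{\zeta:|\alpha_v|\le n^{-1/2+\varepsilon},\ |\theta_v|\le\tau\text{ for all }v\},\qquad\mathcal I=\int_{\mathfrak M}|e^{\mathcal K(\eta+i\zeta)}|\,d\zeta .$$

**Lemma 3.1.** *The assertions about $g$ in Theorem 1.2 hold, and*
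$$\int_{\mathfrak M}e^{-(\eta+i\zeta)\cdot\bar Y}\Psi\,d\zeta=(1+o(1))\frac{(2\pi)^n}{\sqrt{\det\Sigma}}\,e^{-\frac12\eta\cdot\bar Y+\mathbb Eg+\frac12\mathbb E(g-\mathbb Eg)^2}\asymp e^{-\eta\cdot\bar Y}\mathcal I.$$

**Lemma 3.2.** *If $\theta\in\mathfrak F\setminus\mathfrak S$, then $\Psi(\zeta)$ is negligible.*

**Lemma 3.3.** *The integral of $|\Psi|$ over $(\mathbb T^n\times\mathfrak S)\setminus(\mathfrak M\cup(\mathfrak M+\zeta_\pi))$ is $o(\mathcal I)$.*

We have $\eta\cdot\bar Y=O(n)$ and $\mathcal I\ge\exp(-O(n\log n))$, while $\mathbb P[\mathcal G^c]$ is negligible. So these lemmas and (3.1) prove Theorem 1.2. Corollary 1.3 follows because $\det\Sigma=n^{3n}e^{O(n)}$.

## 4. Low Frequencies

*Proof of Lemma 3.1.* The function $\mathcal K$ agrees with $\log\mathbb Ee^{\zeta\cdot Y}$ up to degree $j_*$. Expand $\psi$ and $\psi'$ in powers of $z$, and assign orders as in Section 2.2. By Lemma 2.2, the terms of nonnegative order have degree at most $6$. The other terms total at most $n^{-1/2+O(\varepsilon)}$ on $\eta+i\mathfrak M$. Hence for $\zeta\in\mathfrak M$,
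$$\mathcal K(\eta+i\zeta)-(\eta+i\zeta)\cdot\bar Y=-\tfrac12\eta\cdot\bar Y-\tfrac12\zeta^{\mathsf T}\Sigma\zeta+g(\zeta)+o(1),$$
where $g(\zeta)=f(\eta+i\zeta)$. By (2.2), it suffices to prove that $\mathbf 1_{\mathfrak M}(Z)e^{g-\mathbb Eg}$ is uniformly integrable and that $g-\mathbb Eg$ is asymptotically Gaussian with bounded moments.

The polynomial $f$ is a bounded linear combination of expressions of the following kind. Each is $n^\chi$, with $\chi\le\frac12$, times the average over tuples of distinct vertices of a monomial in the normalized coordinates and the numbers $\delta_v/\sqrt n$. The moments of $h$ are bounded, so $\mathbb Eg=O(\sqrt n)$. Differentiating in normalized coordinates, we find that for fixed $k$,
$$\mathbb E|\nabla g(Z)|^k=O(1),\qquad\mathbb E\|\nabla^2g(Z)\|_{\rm op}^k=o(1),\qquad\sup_{\mathfrak M}\|\nabla^2g\|_{\rm op}\le n^{-1/2+O(\varepsilon)}.$$
The Gaussian Poincaré inequality now bounds the moments of $g-\mathbb Eg$. The symmetry $Z\mapsto-Z$ shows that $\mathbb Eg$ and $\mathbb E(g-\mathbb Eg)^2$ are real.

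Chatterjee's second-order Poincaré inequality [Cha] applies to a smooth real function $F$ of a Gaussian vector whose covariance has bounded norm. It bounds the total variation distance from $F$ to a normal variable with the same mean and variance by
$$O\big((\mathbb E|\nabla F|^4)^{1/4}(\mathbb E\|\nabla^2F\|_{\rm op}^4)^{1/4}/\operatorname{Var}F\big).$$
Apply it to real linear combinations of $\operatorname{Re}g$ and $\operatorname{Im}g$. It follows that every subsequential limit of $g-\mathbb Eg$ is a complex Gaussian, possibly degenerate.

Finally, the set of points of $\mathfrak M$ where $|\nabla g|\le C$ and $|g-\mathbb Eg|\le C$ has probability at least $\frac12$. So the distance $R$ from $Z$ to this set satisfies $\mathbb P[R>x]\le e^{-cx^2}$. Since $\mathfrak M$ is convex, on $\mathfrak M$ we have $|g-\mathbb Eg|\le C+CR+n^{-1/3}R^2$. This gives uniform integrability. ∎

## 5. Decoupling at High Frequencies

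We will twice use the following inequality. If $X$ is a real random variable and $l$ is an integer with $1\le l\le\sqrt L$, then
$$\mathbb Ee^{-cL\|X\|_{\mathbb T}^2}\le1-\Omega_c\big(1-|\mathbb Ee^{ilX}|\big).\tag{5.1}$$
It holds because $1-\cos lX\lesssim\min(1,L\|X\|_{\mathbb T}^2)$.

If $\tilde\xi_1,\tilde\xi_2$ are independent and each is a difference of two independent copies of $\xi_e$, then
$$\mathbb Ee^{ix\tilde\xi_1\tilde\xi_2}=1-4s^2(1-\cos x).\tag{5.2}$$

*Proof of Lemma 3.2.* For each $\omega\in\{0,\pm2\pi/3\}$, more than $n^{1-\varepsilon}$ coordinates of $\theta$ are at distance more than $\tau$ from $\omega$ in $\mathbb T$. Call $v$ a *witness* for $a,b$ if $\|\theta_v+\theta_a+\theta_b\|_{\mathbb T}\ge\tau/10$. We claim that there is a set $W$ of at least $n/2$ vertices in which every pair has at least $n^{1-\varepsilon}$ witnesses.

If no arc of radius $\tau/10$ contains all but $n^{1-\varepsilon}$ of the coordinates, take $W=[n]$. If there is such an arc, its center is at distance at least $0.9\tau$ from each $\omega$. We can then take $W$ to be the set of vertices whose coordinates lie in the arc.

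Let $\ell=\lfloor n^{\varepsilon/4}\rfloor$ and $k=\lfloor n/(7\ell)\rfloor$. A random partition yields disjoint sets $V_1,V_2,V_3$ with $|V_2|=|V_3|=k\ell$, such that every pair in $V_2\times V_3$ has at least $n^{1-\varepsilon}/4$ witnesses in $V_1$.

Let $\zeta'=\zeta+x\eta$ with $x\in[-1,1]$, and let $w$ be the corresponding triangle coefficients. Witnesses still satisfy $\|w_{vab}\|_{\mathbb T}\ge\tau/20$. Apply Cauchy–Schwarz to the edges between $V_1$ and $V_2$, and again to those between $V_1$ and $V_3$. This is the decoupling inequality of [Ber]; see also [SSZ, Section 5.1]. It gives
$$|\mathbb Ee^{i\zeta'\cdot Y}|^4\le\mathbb E\prod_{a\in V_2,\,b\in V_3}e^{-s(1-\cos L_{ab})},\qquad L_{ab}=\sum_{v\in V_1}w_{vab}\tilde\xi_{va}\tilde\xi_{vb}.$$

Split each of $V_2$ and $V_3$ into $k$ blocks of size $\ell$, and split the $k^2$ pairs of blocks into $k$ perfect matchings. By Hölder's inequality and independence, the right side is at most the product, over pairs of blocks, of the $(1/k)$th power of
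$$\mathbb E\prod_{a,b}e^{-sk(1-\cos L_{ab})}=\mathbb E_J\prod_{v\in V_1}\mathbb E_{\tilde\xi}\exp\Big(i\sum_{a,b}J_{ab}w_{vab}\tilde\xi_{va}\tilde\xi_{vb}\Big).\tag{5.3}$$
Here $a,b$ range over the two blocks, and the $J_{ab}$ are independent differences of two Poisson variables of mean $sk/2$.

The characteristic function of $\tilde\xi$ takes values in $[0,1]$. So each factor on the right of (5.3) lies in $[0,1]$. It can only increase if we discard all but one $b$, and then all but one $a$. Assign to the $\ell^2$ pairs $(a,b)$ disjoint sets of $L=\lfloor n^{1-\varepsilon}/(4\ell^2)\rfloor$ witnesses. By (5.2) and Hölder's inequality, (5.3) is at most
$$\prod_{a,b}\max_v\mathbb E\exp(-cL\|J_{ab}w_{vab}\|_{\mathbb T}^2),$$
where the maximum is over witnesses.

For a witness, choose $l\le\sqrt L$ with $\|lw_{vab}\|_{\mathbb T}\gtrsim\min(1,\sqrt L\tau)$. Since $kL\tau^2\asymp n^{\varepsilon/4}$,
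$$\mathbb Ee^{ilJ_{ab}w_{vab}}=e^{-sk(1-\cos lw_{vab})}=o(1).$$
By (5.1), the expression (5.3) is at most $e^{-c\ell^2}$. Therefore $|\mathbb Ee^{i\zeta'\cdot Y}|\le e^{-cn\ell}$.

It remains to insert the real tilt. The entire function $F(x)=\mathbb E[\mathbf 1_{\mathcal G}e^{i(\zeta+x\eta)\cdot Y}]$ is $O(e^{-cn\ell})$ on $[-1,1]$. By (2.2), it is at most $e^{O(n)}$ for $|x|\le2$. The two-constants theorem for the slit disc shows that $\Psi(\zeta)=F(-i)$ is at most $e^{-\Omega(n\ell)}$ in modulus. ∎

## 6. Mixed Frequencies

We now prove Lemma 3.3. Fix $B$ with $|B|\le n^{1-\varepsilon}$, and consider the frequencies with $B(\theta)=B$. Let $V=[n]\setminus B$.

### 6.1. Conditioning

Let $\xi^B$ be the matrix $\xi$ with its $V\times V$ block set to zero. Let $\mathcal B$ be the event $\|\xi^B\|_{\rm op}\le\sqrt n\log n$. In the definition of $\Psi$, we may replace $\mathcal G$ by $\mathcal G_V\cap\mathcal B$ with negligible error. Indeed, on $\mathcal G\setminus\mathcal B$ this follows from Cauchy–Schwarz, (1.1), and the bound $\mathbb E[\mathbf 1_{\mathcal G}e^{2\eta\cdot Y}]\le e^{O(n)}$. On $(\mathcal G_V\cap\mathcal B)\setminus\mathcal G$ it follows from $\eta\cdot Y=\tilde O(n^{11/7})$.

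Condition on $\xi^B$, and assume that $\mathcal B$ holds. Triangles with one vertex in $B$ become linear terms on $V$, with coefficients
$$\Delta(\theta)_{ab}=\sum_{v\in B}(\theta_v+\theta_a+\theta_b)\xi_{va}\xi_{vb}\qquad(ab\subset V).$$
If $\Xi$ is the $B\times V$ block of $\xi$, then $\|\Xi\|_{\rm op}=\tilde O(\sqrt n)$ and $\|\Xi\|^2\le n|B|$. Hence
$$\|\Delta(\theta)\|^2=\tilde O(n^2|B|)\,\|\theta\|_\infty^2,\qquad\text{and}\qquad\|\Delta(\theta)\|=o(n)\|\theta\|\ \text{ if $\theta$ is supported on }V.\tag{6.1}$$

Put $r=\Delta(\eta^\theta)$, so that $\|r\|^2=\tilde O(|B|)$ and $\|r\|_\infty=o(1)$. Put $L=\Delta(\theta_B)$, where $\theta_B$ is extended by zero. Let $F_0$ be the sum of the monomials of $\eta\cdot Y$ that involve only $\xi^B$.

For the rest of this section, $\zeta$ denotes the coordinates indexed by $V$, and $A$ is restricted to $V$. Let $\tilde A\zeta=A\zeta+(\Delta(\theta),0)$. Define
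$$X(\zeta)=\tilde A\zeta+(L,0),\quad\text{with edge coordinates reduced to }[-\pi,\pi],$$
and measure such vectors in the norm given by $\langle\cdot,\cdot\rangle$. The conditional expectation has modulus
$$e^{F_0}\big|\Phi_V\big(z(\eta)+r+iX(\zeta)_{\rm edges},\ \eta^\theta+i\theta\big)\big|.\tag{6.2}$$

Let $\zeta^*$ minimize $\|X(\zeta)\|$ over $(\mathbb T\times\mathbb R)^V$, and put $X^*=X(\zeta^*)$. Reduction modulo $2\pi$ does not increase norms. Therefore $X^*$ is orthogonal to the image of $\tilde A$.

We also have, with the $\alpha$-coordinates reduced modulo $2\pi$,
$$\|\tilde A\zeta\bmod2\pi\|\gtrsim\min(|\zeta|,|\zeta-\zeta_\pi|).\tag{6.3}$$
To see this, note that the triangle coordinates control $n\|\theta\|$. By (6.1), we may therefore assume that $\theta=0$. Let $E=\sum_{ab}\|\alpha_a+\alpha_b\|_{\mathbb T}^2$, and pick $v$ with $\sum_{a\ne v}\|\alpha_a+\alpha_v\|_{\mathbb T}^2\lesssim E/n$. Averaging the identity
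$$2\alpha_v=(\alpha_v+\alpha_a)+(\alpha_v+\alpha_b)-(\alpha_a+\alpha_b)$$
gives $\|2\alpha_v\|_{\mathbb T}^2\lesssim E/n^2$. So $\alpha_v$ is close to $0$ or $\pi$, and (6.3) follows.

### 6.2. Two expectations

**Lemma 6.1.** *For fixed $\theta_B$ and any constant $c>0$, we have $\mathbb E[\mathbf 1_{\mathcal B}e^{-c\|X^*\|^2}]\le\exp(-\Omega(n^\varepsilon|B|))$.*

*Proof.* Assume that $B\neq\varnothing$. As in the proof of (6.3),
$$\|X^*\|^2\gtrsim\min_\alpha\sum_{ab}\|\alpha_a+\alpha_b+L_{ab}\|_{\mathbb T}^2 .$$
Alternating sums around a $4$-cycle eliminate $\alpha$. So the right side is at least a constant times $n^2$ times the average of $\|W\|_{\mathbb T}^2$ over distinct $a,a',b,b'\in V$, where
$$W=\sum_{v\in B}\theta_v(\xi_{va}-\xi_{va'})(\xi_{vb}-\xi_{vb'}).$$
Following Hoeffding, write this average as a mean over packings of $\lfloor|V|/4\rfloor$ disjoint quadruples. By Jensen's inequality and independence, the expectation in the lemma is at most $(\mathbb Ee^{-c'n\|W\|_{\mathbb T}^2})^{\lfloor|V|/4\rfloor}$.

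Take $l=\min(\lfloor\sqrt n\rfloor,\lfloor\pi/\|\theta_B\|_\infty\rfloor)$. By (5.2),
$$|\mathbb Ee^{ilW}|\le\exp(-\Omega(\min(1,n\|\theta_B\|^2))).$$
Now (5.1) gives the bound $\exp(-\Omega(\min(n,n^2\|\theta_B\|^2)))$. Both $n$ and $n^2\|\theta_B\|^2$ are at least $n^\varepsilon|B|$. ∎

For $\zeta^\circ=(\alpha^\circ,\theta^\circ)$ supported on $V$ with $|\zeta^\circ_v|\le\log^3n$ for all $v$, define
$$F_{\zeta^\circ}=F_0+s\,z(\eta)\cdot r-s\,z(\zeta^\circ)\cdot\Delta(\theta^\circ),$$
where the dot products are over the edges in $V$.

**Lemma 6.2.** *Both $\mathbb Ee^{2F_0}$ and $\mathbb Ee^{2F_{\zeta^\circ}}$ are at most $\exp(\tilde O(|B|))$.*

*Proof.* For a multilinear polynomial $F$ in the $\xi_e$ with mean zero, the exponential Efron–Stein inequality [BLM, Theorem 2] gives
$$\mathbb Ee^F\le\mathbb E\exp\Big(2\sum_e(\partial_eF)^2\Big).$$
Our polynomials have this form and involve at most $n|B|$ variables. Their linear and quadratic parts have partial derivatives $\tilde O(n^{-1/2})$. Their cubic part is $\frac12\operatorname{tr}(\operatorname{diag}(\eta^\theta)(\xi^B)^3)$, whose gradient has squared norm
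$$\tilde O(n^{-2})\|\xi^B\|_{\rm op}^2\|\xi^B\|^2=\tilde O(|B|/n)\|\xi\|_{\rm op}^2 .$$
By (1.1) and Jensen's inequality, $\mathbb Ee^{x\|\xi\|_{\rm op}^2}\le e^{O(xn)}$ for $0\le x\le c$. Since $\tilde O(|B|/n)=o(1)$, the lemma follows. ∎

In particular, negligible errors in $\Phi_V$ remain negligible after we multiply by $e^{F_0}$ and average.

### 6.3. Comparison with the main term

First apply Lemma 2.5 with the base point given by $\eta$. It bounds the second factor of (6.2) by $\exp(O(n)-c\|X(\zeta)\|^2)$, up to a negligible error. We may therefore assume that $\|X(\zeta)\|^2\le n\log^2n$.

The point $\zeta^*+\zeta_\pi$ is also a minimizer. By (6.3), at the cost of a factor $2$ in the integral, we may assume that $|\zeta-\zeta^*|^2\lesssim n\log^2n$. Let
$$R=\{v\in V:|(\zeta-\zeta^*)_v|>\log^3n\},\qquad\zeta-\zeta^*=\zeta^\circ+\zeta^R,$$
where $\zeta^R$ is supported on $R$ and $\zeta^\circ$ vanishes on $R$. Then $|R|=o(n)$.

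Now apply Lemma 2.5 with the base point given by $\eta+i\zeta^\circ$. The imaginary perturbation $X'=(\beta,w(\theta-\theta^\circ))$ is the reduction modulo $2\pi$ of
$$X^*+(\Delta(\theta^\circ),0)+\tilde A\zeta^R .$$
By (6.1), $\|\Delta(\theta^\circ)\|^2=\tilde O(|B|)$. By minimality, $\|X(\zeta^*+\zeta^R)\|\ge\|X^*\|$. The triangle inequality and (6.3) then give $\|X(\zeta^*+\zeta^R)\|\gtrsim|\zeta^R|$. Hence
$$\|X'\|^2\ge c\|X^*\|^2+c|\zeta^R|^2-\tilde O(|B|).\tag{6.4}$$

The bilinear term in Lemma 2.5 equals $s\,z(\eta)\cdot r-\langle A\zeta^\circ,X'\rangle$. Write $X'=X^*+(\Delta(\theta^\circ),0)+X''$. The middle summand is accounted for in $F_{\zeta^\circ}$. Since $\langle\tilde A\zeta^\circ,X^*\rangle=0$,
$$|\langle A\zeta^\circ,X^*\rangle|\le\tilde O(\sqrt{|B|})\,\|X^*\|.$$
On triangles disjoint from $R$, the vector $X''$ vanishes. On edges disjoint from $R$, it takes values in $2\pi\mathbb Z$. The restriction of $A\zeta^\circ$ to the edges and triangles meeting $R$ has squared norm
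$$O(|R|\,n^{-1}\log^2n)\,|\zeta^\circ|^2=O(|R|\log^4n).$$
Therefore
$$|\langle A\zeta^\circ,X''\rangle|\lesssim\sqrt{|R|}\,(\log^2n)\,\|X''\|+\tilde O(n^{-1/2})\|X''\|^2 .$$
Moreover, $\|X''\|\lesssim\|X'\|+\tilde O(\sqrt{|B|})$.

Extend $\zeta^\circ$ by zero to $[n]$. All terms of $\mathcal K$ have order at most $1$, and only an $O(|B|/n)$ fraction of embeddings meet $B$. So replacing $\mathcal K_V$ by $\mathcal K$ costs $\tilde O(|B|)$. Combining these estimates with (6.4) and $|\zeta^R|^2\ge|R|\log^6n$, we bound (6.2) by
$$|e^{\mathcal K(\eta+i\zeta^\circ)}|\exp\big(F_{\zeta^\circ}-c\|X^*\|^2-c|\zeta^R|^2+\tilde O(1+|B|)\big).\tag{6.5}$$

For fixed $\xi^B$ and fixed coordinates in $B$, change variables from $\zeta$ to $(R,\zeta^\circ,\zeta^R)$. This is a translation on each piece. Enlarge the range of the new variables so that it does not depend on $\xi^B$, and then take the expectation. By Cauchy–Schwarz and Lemmas 6.1 and 6.2,
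$$\mathbb E[\mathbf 1_{\mathcal B}e^{F_{\zeta^\circ}-c\|X^*\|^2}]\le\exp(-\Omega(n^\varepsilon|B|)).$$

The function $\mathcal K(\eta+i\,\cdot)$ is $n^{O(1)}$-Lipschitz on $\mathfrak M$. Thickening the slice on which the coordinates in $B\cup R$ vanish, we obtain
$$\int|e^{\mathcal K(\eta+i\zeta^\circ)}|\,d\zeta^\circ\le n^{O(|B|+|R|)}\mathcal I .$$
Integration over $\zeta^R$ contributes at most $e^{-c\log^6n}$ per vertex, so the sum over $R$ costs a bounded factor. The coordinates in $B$ have volume at most $(2\pi)^{2|B|}$. Up to a negligible error, the total contribution of the nonempty sets $B$ is therefore at most
$$\mathcal I\sum_{b\ge1}n^b\exp\big(\tilde O(b)-\Omega(n^\varepsilon b)\big)=o(\mathcal I).$$

If $B=\varnothing$, then $\zeta^*\in\{0,\zeta_\pi\}$. A point outside $\mathfrak M\cup(\mathfrak M+\zeta_\pi)$ then has $|\zeta^R|>n^\varepsilon$. The same integration of (6.5) gives $\mathcal I\exp(\tilde O(1)-\Omega(n^{2\varepsilon}))=o(\mathcal I)$. This proves Lemma 3.3, and with it Theorem 1.2. ∎

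## 7. Applications to Regular and Typical Sequences

Write $r=q-p$, and let $z_T^+$ and $z_T^\times$ be the sum and the product of the $z_e$ over the edges of $T$. We have $\xi_e^2=s+r\xi_e$ and
$$\psi(z)=\frac{sz^2}2+\frac{srz^3}6+\frac{s(1-6s)z^4}{24}+\cdots .$$
Evaluating the shapes in Lemma 2.2 shows that, up to terms of negative order,
$$\begin{aligned}f={}&\frac{sr}6\sum_ez_e^3+s^3\sum_Tw_Tz_T^\times+\frac{s^3r}2\sum_Tw_T^2z_T^+\\&+\frac{s(1-6s)}{24}\sum_ez_e^4+\frac{s^3r}2\sum_Tw_Tz_T^\times z_T^++\frac{s^3r^2}4\sum_Tw_T^2(z_T^+)^2+\frac{s^3r^3}6\sum_Tw_T^3\\&+\frac{s^5}2\sum_{ab}\Big(\sum_{v\ne a,b}\big(w_{abv}z_{av}z_{bv}+\tfrac r2w_{abv}^2\big)\Big)^2+s^6\sum_{K_4}\prod_{T\subset K_4}w_T .\end{aligned}\tag{7.1}$$
The first three sums have order $\frac12$. The other six have order $0$, so they affect only $\mathbb Eg$. Below, $\langle\cdot\rangle$ denotes the average over vertices.

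### 7.1. Proof of Theorem 1.4

Here $\delta=0$. On the $\alpha$-coordinates, $\Sigma$ has eigenvalue $s(2n-2)$ on $\mathbf 1$ and $s(n-2)$ on its orthogonal complement. On the $\theta$-coordinates, the corresponding eigenvalues are $3s^3\binom{n-1}2$ and $s^3\binom{n-2}2$. Hence
$$\frac{6\,e^{-\bar Y^{\mathsf T}\Sigma^{-1}\bar Y/2}}{(2\pi)^n\sqrt{\det\Sigma}}=(\sqrt6+o(1))(2\pi^2s^4n^3)^{-n/2}\exp\Big(\frac72-\frac{ny^2}6-\frac{y^2}2\Big).\tag{7.2}$$

Let $a_v=\sqrt{sn}\,\alpha_v$ and $b_v=s^{3/2}n\theta_v/\sqrt2$, evaluated at $\eta+iZ$. Any fixed number of the pairs $(a_v,b_v)$ are asymptotically independent copies of $(iZ_1,y/3+iZ_2)$. The first three sums in (7.1) are odd in $a$, so they have mean zero. Up to $o(1)$ in $L^2$, they equal $\sqrt n$ times
$$\tfrac\rho6\big(\langle a^3\rangle+3\langle a\rangle\langle a^2\rangle\big),$$
$$\sqrt2\big(\langle a^2b\rangle\langle a\rangle+\langle ab\rangle\langle a^2\rangle+\langle b\rangle\langle a^2\rangle\langle a\rangle+\langle ab\rangle\langle a\rangle^2\big),$$
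$$\rho\big(\langle ab^2\rangle+4\langle ab\rangle\langle b\rangle+2\langle a\rangle\langle b^2\rangle+2\langle a\rangle\langle b\rangle^2\big).$$

Put $\bar b=b-y/3$ and linearize about the means. The total becomes $\sqrt n$ times
$$\tfrac\rho6\langle a^3+3a\rangle+\big(\rho(y^2-4)-\sqrt2y\big)\langle a\rangle+(2\rho y-\sqrt2)\langle a\bar b\rangle+\rho\langle a(\bar b^2+1)\rangle .$$
After multiplication by $\sqrt n$, these four averages are asymptotically orthogonal, with mean squares $-6$, $-\frac12$, $1$ and $-2$. The value $-\frac12$ comes from the exceptional eigenvalue $s(2n-2)$. Therefore
$$\tfrac12\mathbb E(g-\mathbb Eg)^2=-\tfrac{13}{12}\rho^2-\tfrac14\big(\rho(y^2-4)-\sqrt2y\big)^2+\tfrac12(2\rho y-\sqrt2)^2+o(1).$$

The means of the other six sums are, in order and up to $o(1)$,
$$\frac{\rho^2-2}4,\qquad\sqrt2\rho y,\qquad\rho^2(3-y^2),\qquad\frac{\sqrt2\rho^3(y^3-9y)}{18},$$
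$$y^2-2-\frac{\rho(y^3-7y)}{\sqrt2}+\frac{\rho^2(y^4-14y^2+17)}4,\qquad\frac{y^4-12y^2+12}6 .$$
Adding these quantities to the exponent in (7.2) gives the theorem. ∎

### 7.2. Proof of Theorem 1.5

Call an admissible pair with $\sum d_v=2m$ *$K$-typical* if it is $(\lambda,K)$-moderate and $|A_{ij}|\le K$ for $i+j\le6$. We first prove the formula for such pairs, with $K$ fixed.

*The Gaussian factor.* Use the coordinates $a_v=\sqrt{sn}\,\alpha_v$ and $b_v=\sigma\theta_v$. Put $y'_v=u_v/\sigma-\sqrt\gamma$. Then
$$y'_v=y_v+\rho\sqrt{\gamma/n}\,x_v-\sqrt\gamma/n,\qquad A':=\sqrt n\langle xy'\rangle=A_{11}+\rho\sqrt\gamma+o(1).$$
With $a'=a+\sqrt\gamma\langle b\rangle x$ and $b'=b-\langle b\rangle$, direct expansion gives
$$\zeta^{\mathsf T}\Sigma\zeta=\|a'\|^2+n\langle a'\rangle^2+(1-\gamma+\gamma\langle x^2\rangle)\|b'\|^2+\gamma n\langle bx\rangle^2+3(1-\gamma)n\langle b\rangle^2+Q_1,$$
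where $Q_1=-2\langle(a+\sqrt\gamma bx)^2\rangle-(1-\gamma)\big((5-6/n)\langle b^2\rangle+4\langle b\rangle^2\big)$.

The form $Q_1$ has operator norm $\tilde O(1/n)$. Its effect on the exponent in Theorem 1.2 is therefore its first-order effect $\frac12\mathbb EQ_1(\eta+iZ)$, up to $o(1)$. So we remove it from $\Sigma$ and treat $\frac12Q_1$ as an additional term of order $0$ in $f$.

The remaining form is diagonal once we split off the constant direction in $a'$, and the directions $\mathbf 1$ and $x$ in $b$. Expanding $\langle x^2\rangle=1+A_{20}/\sqrt n$, we find
$$\frac{6\,e^{-\bar Y^{\mathsf T}\Sigma^{-1}\bar Y/2}}{(2\pi)^n\sqrt{\det\Sigma}}=\frac{\sqrt{6/(1-\gamma^2)}+o(1)}{(2\pi\sigma\sqrt{sn})^n}\exp\Big(-\frac{\|x\|^2+\|y'\|^2}2+Q+\frac{\gamma(A'^2-A_{11}^2)}{2(1+\gamma)}\Big).\tag{7.3}$$
The $a$- and $b$-coordinates of $\eta$ differ from $x$ and $y$ by linear combinations of $\mathbf 1,x,y$ with coefficients $O(n^{-1/2})$. Its $b$-coordinates satisfy $\sqrt n\langle xb\rangle=A'/(1+\gamma)+o(1)$.

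*The correction.* At $\eta+iZ$, the empirical moments of $(a_v,b_v,x_v)$ occurring in (7.1) are within $O(n^{-1/2})$, in every $L^k$, of those of $(Z_1+iZ_3,Z_2+iZ_4,Z_1)$. Under this limit law, every monomial containing $b$ has mean zero, and so does every positive power of $a$. In $f$ and $Q_1$, a factor $x$ is always accompanied by a factor $b$. Hence all terms of order $0$ have mean $o(1)$.

To linearize the terms of order $\frac12$, distinguish one vertex, set $b=0$ at the others, and use $\mathbb E[ax]=1$. The first three sums in (7.1) become $\sqrt n$ times
$$\tfrac\rho6\langle a^3+6\sqrt\gamma\,ab+3\gamma ab^2\rangle,\qquad\sqrt{2\gamma(1-\gamma)}\,\langle ab^2\rangle,\qquad\rho(1-\gamma)\langle ab^2\rangle .$$
Thus $g=\sqrt n\langle\frac\rho6a^3+\rho\sqrt\gamma\,ab+\rho'ab^2\rangle+o(1)$ in $L^2$. It follows that
$$\mathbb Eg=\sqrt n\Big\langle\frac\rho6(x^3-3x)+\rho'x(y^2-1)\Big\rangle+\frac{\rho\sqrt\gamma A'}{1+\gamma}+o(1),$$
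$$\tfrac12\mathbb E(g-\mathbb Eg)^2=-\frac{\rho^2}{12}-\rho'^2-\frac{\rho^2\gamma}{2(1+\gamma)}+o(1).$$
The last fraction accounts for the eigenvalue $1+\gamma+o(1)$ in the direction $b=x$.

Add these to the exponent in (7.3), using $\|y'\|^2=\|y\|^2+2\rho\sqrt\gamma A'-\rho^2\gamma+o(1)$. The terms in $A'$ and $A_{11}$ outside $Q$ cancel, together with the multiples of $\rho^2\gamma$. Dividing by $\mathbb P[e(G)=m]\sim(\pi sn^2)^{-1/2}$ gives the stated formula.

*Typical pairs carry almost all the mass.* Regard $\nu$ as a weight on the integer pairs $(d_v,t_v)$ with $|x_v|,|y_v|\le\log n$. Its total mass is $1+o(1/n)$. Take $n$ independent samples from the normalized weight.

The classical Fourier argument for lattice sums shows that the event $\{\sum d_v=2m,\ 3\mid\sum t_v\}$ has probability $(1+o(1))/(3n\sqrt{2\pi s})$. It also shows that, conditional on this event, the empirical averages in the definition of $K$-typicality satisfy a joint central limit theorem. In particular, $A_{20},A_{01},A_{11},A_{02}$ converge to independent centered normals with variances $2,1,1,2$.

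Under this limit, $\mathbb Ee^Q=\sqrt{3(1-\gamma^2)}$. So the sum of the stated formula over $K$-typical pairs is at least $1-o(1)$ as $n\to\infty$ and then $K\to\infty$. Since the formula holds for each fixed $K$, letting $K$ grow sufficiently slowly completes the proof. ∎
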